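\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=25mm,vmargin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\out{\mathrm{out}}
\def\poor{\mathrm{poor}}
\def\rich{\mathrm{rich}}
\DeclareMathOperator{\dist}{dist}

\title{Factor matchings with the best possible tail\\ on non-amenable transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pi$ and $\Pi'$ be independent point processes on a transitive non-amenable graph, each a Poisson process or an i.i.d.\ perturbation of the vertex set. For unimodular graphs, Spinka and Yakir built a factor matching between them with tail $\exp(-cb_r)$, where $b_r$ is the volume of a ball. Under the same symmetry-breaking hypothesis, but without unimodularity, we build a factor matching whose tail has the best exponent that an invariant matching can have. On unimodular graphs its tail is within a factor $2+o(1)$ of the optimum, and the constant $2$ cannot be lowered. When the vertex set is matched to a Poisson process, the factor is $1+o(1)$ on every graph. On a regular tree the tail is then $(1+o(1))e^{-b_r}$, which is the hole probability.
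\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected, locally finite, transitive graph of degree $d$, with a fixed vertex $v_0$. We write $U^{+r}$ for the set of vertices within distance $r$ of $U\subset V$, and put $B_r(v)=\{v\}^{+r}$ and $b_r=|B_r(v)|$. A \textbf{point process} $\Pi$ is a random multiset in $V$, with the points at each vertex numbered $1,2,\dots$, and $\Pi(U)$ is the number of its points in $U$. We consider two kinds. In a \textbf{Poisson process} the counts $\Pi(\{v\})$ are i.i.d.\ Poisson variables. A \textbf{perturbed vertex set} is a multiset $\{X_v:v\in V\}$, where the $X_v$ are independent random vertices and $\gamma(X_v)$ is distributed as $X_{\gamma(v)}$ for each automorphism $\gamma$. The set $V$ itself is an example. The \textbf{intensity} $\E\,\Pi(\{v_0\})$ is always assumed to be positive and finite.

Throughout, $G$ is \textbf{non-amenable}: there is $h>0$ such that $|U^{+1}|\ge(1+h)|U|$ for all finite $U$. The norm $\varrho$ of the simple random walk operator $P$ on $\ell^2(V)$ is then less than $1$ \cite[Chapter~6]{LP}. We use the \textbf{mass transport principle} in its general form \cite[Section~8.2]{LP}. There are weights $\mu\colon V\to(0,\infty)$, whose ratios $\mu(u)/\mu(v)$ are preserved by automorphisms, such that
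\begin{equation}\label{MTP}\tag{MTP}
\sum_{u\in V}f(v_0,u)=\sum_{u\in V}f(u,v_0)\,\frac{\mu(u)}{\mu(v_0)}
\end{equation}
for every $f\colon V\times V\to[0,\infty]$ that is invariant under the diagonal action of the automorphism group. Put $\Delta=\max_{u\sim v}\mu(u)/\mu(v)$. The graph is \textbf{unimodular} if $\Delta=1$. In that case every perturbed vertex set has intensity $1$.

\subsection{Main result}

A \textbf{perfect matching} is a bijection $M\colon\Pi\to\Pi'$. It is \textbf{invariant} if the law of $(\Pi,\Pi',M)$ is preserved by all automorphisms. A \textbf{factor} is a measurable equivariant function of $(\Pi,\Pi')$. The \textbf{tail} $\tau_M(r)$ of an invariant perfect matching is the larger of
\[
\E\big|\{x\in\Pi\text{ at }v_0:\dist(x,M(x))>r\}\big|
\quad\text{and}\quad
\E\big|\{y\in\Pi'\text{ at }v_0:\dist(y,M^{-1}(y))>r\}\big| .
\]
On a unimodular graph the two numbers are equal. Our benchmark is
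\[
\tau^*(r)=\inf\{\tau_{M'}(r): M'\text{ is an invariant perfect matching}\}.
\]
Here $M'$ may use extra randomness and may depend on $r$. As in \cite{SY}, we assume that
\begin{equation}\label{TO}\tag{TO}
\text{some real-valued factor $(\cO_v)_{v\in V}$ has almost surely distinct values.}
\end{equation}
Spinka and Yakir \cite[Theorem~1.1]{SY} proved that if $G$ is unimodular and both intensities are $1$, then some factor perfect matching has $\tau_M(r)\le e^{-cb_r}$ for large $r$, with an unspecified $c>0$. We prove the following.

\begin{thm}\label{thm:main}
Let $G$ be a connected, locally finite, transitive, non-amenable graph. Let $\Pi$ and $\Pi'$ be independent, each a Poisson process or a perturbed vertex set, with intensities $\lambda$ and $\lambda'$. Assume \eqref{TO}, and assume that $\lambda=\lambda'$ if $G$ is unimodular. Then there are $c>0$ and a factor perfect matching $M$ such that the following hold for all large $r$.
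\begin{enumerate}[\normalfont(a)]
\item We have
\[
\tau_M(r)\le\tau^*(r)^{1-e^{-cr}}
\qquad\text{and}\qquad
\tau_M(r)\le\exp\big(-(1-e^{-cr})\min\{\lambda,\lambda'\}\,b_r\big).
\]
\item If $G$ is unimodular, then for every invariant perfect matching $M'$,
\[
\tau_M(r)\le(1+e^{-cb_r})\,\tau_{M'}(r)+\tau_{M'}(r+1)
\qquad\text{and}\qquad
\tau_M(r+1)\le e^{-cb_r}\,\tau_{M'}(r).
\]
\end{enumerate}
\end{thm}

Part (b) gives $\tau_M(r)\le(2+o(1))\tau^*(r)$. It also shows that $M$ cannot be improved asymptotically: if $\tau_{M'}(r)\le\tau_M(r)$ for all large $r$, then its two inequalities force $\tau_M(r)\le(1+2e^{-cb_r})\tau_{M'}(r)$. No regularity of the perturbations is needed, and on a non-unimodular graph any two intensities can be matched.

We use \eqref{TO} only to break ties. Without it, our results hold for a factor of $(\Pi,\Pi')$ together with independent i.i.d.\ uniform labels. Section~5 of \cite{SY} shows that \eqref{TO} cannot simply be dropped, and verifies it in many cases, including the Poisson process on a regular tree.

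\subsection{Optimal tail for matching distance}

Take $\Pi=V$ and write $T_M(r)=\P(\dist(v_0,M(v_0))>r)$. For every matching this is at least the hole probability $H(r)=\P(\Pi'(B_r(v_0))=0)$.

\begin{thm}\label{thm:V}
In the setting of Theorem~\ref{thm:main}, let $\Pi=V$ and $\lambda'=1$. The graph need not be unimodular.
\begin{enumerate}[\normalfont(a)]
\item If $\Pi'$ is Poisson, then $T_M(r)=(1+o(1))\inf_{M'}T_{M'}(r)=e^{-(1+o(1))b_r}$, where the infimum is over invariant perfect matchings.
\item If $\Pi'$ is Poisson and $\min_{u\ne v}|B_r(u)\setminus B_r(v)|\ge e^{-o(r)}b_r$, then $T_M(r)=(1+o(1))e^{-b_r}$.
\item If $\Pi'$ is a perturbed vertex set and $q(j):=\min\{\P(X_v=u):\dist(u,v)\le j\}$ is at least $\exp(-e^{o(j)})$, then $T_M(r)=H(r)^{1+o(1)}$.
\end{enumerate}
\end{thm}

Part (b) applies to regular trees, where the minimum is at least $b_r/3$. Some hypothesis is needed there. Let $s,t$ be free generators of $F_2$, and take the Cayley graph of $F_2\times\Z_2$ with generators $(s^{\pm1},0)$, $(s^{\pm1},1)$, $(t^{\pm1},0)$ and $(e,1)$. The two-element set $U=\{e\}\times\Z_2$ has $|U^{+r}|=b_r+2$. If $\Pi'(U^{+r})=1$, then a vertex of $U$ is matched farther than $r$. So every invariant matching has $T_{M'}(r)\ge\frac12b_re^{-b_r-2}$.

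One might hope for $\tau_M(r)=(1+o(1))\tau^*(r)$ in general. This is false.

\begin{thm}\label{thm:two}
In the setting of Theorem~\ref{thm:main}, let $G$ be unimodular and let both processes be Poisson. Then $\tau_M(r)=(2+o(1))\tau^*(r)$, and every invariant perfect matching $M'$ satisfies $\limsup_{r\to\infty}\tau_{M'}(r)/\tau^*(r)\ge2$.
\end{thm}

The reason is that, for one fixed $r$, a single very long edge can repair both a shortage of $\Pi'$ and a distant shortage of $\Pi$. A matching that is good at all scales cannot afford such edges.

One case is left incomplete. On non-unimodular graphs, outside Theorem~\ref{thm:V}(a), we prove only that the exponent is optimal. We do not know whether $\tau_M(r)=O(\tau^*(r))$ can always be achieved there.

\subsection{Related works}

The closest work is \cite{SY}, and we keep its plan: isolate the rare regions with atypical point counts, and run the algorithm of Lyons and Nazarov \cite{LN} on an expanding bipartite graph. The estimate for $A^\out$ in Lemma~\ref{lem:expansion} is a version of one in \cite{SY}. In that paper each point receives a radius large enough to guarantee expansion, which costs a constant in the exponent. We instead choose the long edges by solving an optimization problem exactly in each rare region, and use its dual solution to compare with other matchings. The remaining graph then has finite sets with no expansion at all, and we show that the algorithm still converges.

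Giving priority to the longest edges is the criterion behind the altruistic matchings of Holroyd, Janson and W\"astlund \cite{HJW}. Treating the boundary as a reservoir is as in Figalli and Gigli \cite{FG}. The device for flipping paths measurably is due to Elek and Lippner \cite{EL}. The spectral estimate of \cite{LN} was extended to unimodular quasi-transitive graphs in \cite{BHT}. Bernshteyn, Bowen and Weilacher \cite{BBW} constructed measurable matchings in unbalanced bipartite graphs without an invariant measure. The first step of our non-unimodular argument is a special case of their theorem, for which we give a direct proof. For optimal tails in Euclidean space, up to constants in the exponent, see \cite{HPPS,Timar} for Poisson processes and \cite{ESY} for perturbed lattices.

\section{The long edges and the remaining bipartite graph}\label{sec:graph}

Points of $\Pi$ are called \emph{left} points and points of $\Pi'$ \emph{right} points. Each definition and statement has a mirror image, obtained by exchanging the two sides. We identify a point with its location in expressions such as $\dist(x,y)$ or $x\in U$. For a factor set $A$ of points or vertices, $p(A)$ is the expected number of its elements at $v_0$. Constants $c,C>0$ depend only on $G,\lambda,\lambda'$ and may change from line to line.

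Put $\lambda_0=\min\{\lambda,\lambda'\}$ and $\eta=\lambda_0/20$. Fix an integer $K$ with $\varrho^{-2(K-1)}\ge d+1$ and, if $\Delta>1$, also $\Delta^{K-5}\ge2(d+1)^2$. Let $r_0$ be any sufficiently large integer, and set $k=\lfloor r_0/K\rfloor$ and $r_1=r_0-k$. Since $b_k\le(d+1)^k$,
\begin{equation}\label{eq:K}
\varrho^{-2r_1}\ge b_k,\qquad\text{and}\qquad\Delta^{r_1-4k}\ge2b_k^2\quad\text{if }\Delta>1 .
\end{equation}

\subsection{The islands}

A \textbf{system} is a finite set $\omega$ of pairs $(u,s)$, with $u\in V$ and $s$ a positive integer, which we think of as balls $B_s(u)$. We write $\omega^\circ$ for its set of centers and $\omega^+$ for the union of its balls. It is \emph{connected} if $\omega^+$ is a non-empty connected subset of $G$. It is \emph{left-deficient} if $\Pi'(\omega^+)<\Pi(\omega^\circ)$, and \emph{deficient} if it is left- or right-deficient.

A connected system $\omega$ with all radii at least $k$ is \textbf{bad} if, for some $\sigma\subset\omega$, one of the following holds:
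\begin{equation}\label{eq:bad}
\begin{gathered}
\Pi(\omega^\circ)+\Pi'(\omega^\circ)\ge\eta|\omega^+|,\\
\Pi(\sigma^+)\le\tfrac34\lambda|\sigma^+|-\eta|\omega^+|,\qquad
\Pi'(\sigma^+)\le\tfrac34\lambda'|\sigma^+|-\eta|\omega^+| .
\end{gathered}
\end{equation}
Taking $\sigma=\omega$ shows that a connected deficient system with radii at least $k$ is bad. Let $\cB_0$ be the union of $\omega^+$ over all bad $\omega$, and let $\cB=\cB_0^{+3r_0}$. Looking at systems with one ball, we see that
\begin{equation}\label{eq:good}
v\notin\cB\quad\Longrightarrow\quad\Pi(\{v\})\le\eta b_k\quad\text{and}\quad\Pi'(B_k(u))\ge0.7\lambda'b_k\ \text{ for all }u\in B_{r_0}(v).
\end{equation}
The \textbf{islands} are the components of $\cB$ when vertices at distance at most $4r_0$ are joined. Let $Q(v)$ be the island containing $v$, with $Q(v)=\emptyset$ if $v\notin\cB$.

\begin{lemma}\label{lem:islands}
Almost surely all islands are finite. Moreover, $\Pi(Q(v_0))$ and $\Pi'(Q(v_0))$ have finite eighth moments.
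\end{lemma}

The proof is in Section~\ref{sec:support}.

\subsection{The long edges}

Fix an island $Q$ and a symbol $*$ that stands for $V\setminus Q$. A \emph{pair} is $(x,y)$ with $x\in(\Pi\cap Q)\cup\{*\}$ and $y\in(\Pi'\cap Q)\cup\{*\}$, not both equal to $*$. Its \emph{length} $\ell(x,y)$ is $\dist(x,y)$, with $*$ read as the set $V\setminus Q$. An \emph{assignment} is a set of pairs in which every point in $Q$ appears exactly once. For example, all points may be paired with $*$.

Put $J=\Pi(Q)+\Pi'(Q)+2$. Let $\cA_Q$ be an assignment minimizing $\sum J^{\ell(x,y)}$, with ties broken by \eqref{TO}. Assignments have fewer than $J$ pairs. Hence, for every $r\ge r_0$, the assignment $\cA_Q$ also minimizes $\sum g_r(\ell(x,y))$, where
\[
g_r(\ell)=J^{\ell-r-1}\one_{\{\ell>r\}} .
\]

Form a directed graph on $*$ and the points in $Q$. It has an arc $x\to y$ of weight $g_r(\ell(x,y))$ for every pair, and an arc $y\to x$ of the opposite weight for every pair in $\cA_Q$. Exchanging pairs along a simple directed cycle gives another assignment, so no cycle has negative weight. Every node can reach $*$. Let $\phi_r(z)\in\Z$ be the least weight of a path from $z$ to $*$. Then $\phi_r(*)=0$ and
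\begin{equation}\label{eq:dual}
\phi_r(x)-\phi_r(y)\le g_r(\ell(x,y))\quad\text{for every pair, with equality on }\cA_Q .
\end{equation}
We use only these properties of $\phi_r$, so in mirror statements $\phi_r$ is replaced by $-\phi_r$.

Let $t\ge1$ be an integer. For a left point $x$ in $Q$ with $\phi_r(x)\ge t$, let $s_t(x)\ge r$ be the largest $s$ with $g_r(s)\le\phi_r(x)-t$. The balls $(x,s_t(x))$ of all such points form a system. Let $\omega_t(x)$ be its maximal connected subsystem containing the ball of $x$.

Call a system $\omega$ \emph{left-closed} if every right point in $\omega^+$ is paired, in the chosen assignment of its island, with a left point in $\omega^\circ$. This implies $\Pi'(\omega^+)\le\Pi(\omega^\circ)$. Finite unions of left-closed systems are left-closed.

\begin{lemma}\label{lem:level}
The system $\omega=\omega_t(x)$ is left-closed, $\omega^+\subset Q$, and $\phi_r\ge t$ at all right points in $\omega^+$. If the partner $y$ of $x$ in $\cA_Q$ has $\phi_r(y)<t$, then $\omega$ is left-deficient.
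\end{lemma}

\begin{proof}
Let $x'$ be a left point with $\phi_r(x')\ge t$. By \eqref{eq:dual}, $g_r(\ell(x',*))\ge\phi_r(x')$. So $s_t(x')<\ell(x',*)$, and the ball of $x'$ lies in $Q$. A right point $y'$ in this ball has $\phi_r(y')\ge\phi_r(x')-g_r(s_t(x'))\ge t$. Its partner $x''$ satisfies $g_r(\ell(x'',y'))=\phi_r(x'')-\phi_r(y')\le\phi_r(x'')-t$. Thus $x''\neq*$, and the ball of $x''$ contains $y'$. So the balls of $x'$ and $x''$ lie in the same connected subsystem. Finally, if $\phi_r(y)<t$, then $x$ is not the partner of any right point in $\omega^+$.
\end{proof}

Let $L$ be the set of all pairs of length greater than $r_0$ in all the assignments $\cA_Q$. These will be the long edges of $M$.

\begin{lemma}\label{lem:long}
Let $(x,y)\in L$ have length $\ell$. Then $x,y\ne*$, and there is a connected system $\omega$ with radii at least $\ell-1$ which is either left-closed and left-deficient with $x\in\omega^\circ$, or right-closed and right-deficient with $y\in\omega^\circ$. Both $x$ and $y$ are within distance $1$ of $\omega^+\subset\cB_0$.
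\end{lemma}

\begin{proof}
Take $r=\ell-1$. Then $\phi_r(x)-\phi_r(y)=1$, so by symmetry we may assume that $t=\phi_r(x)\ge1$. Then $x\ne*$, and Lemma~\ref{lem:level} applies to $\omega=\omega_t(x)$. This system is deficient, hence bad, so $B_{r+3r_0}(x)\subset Q$. Therefore $\ell(x,*)>\ell$, and $y\ne*$.
\end{proof}

Let $Z_r$ be the set of left points $x$ for which there are a connected system $\omega$ with radii at least $r$ and a set $U\subset\omega^\circ$ such that
\begin{equation}\label{eq:witness}
x\in U,\qquad U^{+(r+1)}\subset\omega^+,\qquad\Pi'(U^{+r})<\Pi(U),\qquad\Pi'(\omega^+)\le\Pi(\omega^\circ).
\end{equation}
Thus $x$ lies in a shortage at distance $r$ which is not relieved by going one step further. Let $Z'_r$ be the mirror image of $Z_r$.

\begin{lemma}\label{lem:waste}
Let $(x,y)\in L$ have length $\ell>r\ge r_0$. If $\phi_r(y)\ge1$, then $x\in Z_r$. If $\ell>r+1$, then $x\in Z_r$ or $y\in Z_r'$.
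\end{lemma}

\begin{proof}
In the first case $t=\phi_r(x)>\phi_r(y)\ge1$. Take $U=\omega_t(x)^\circ$ and $\omega=\omega_{t-1}(x)$. Since $g_r(r+1)=1$, every $x'$ with $\phi_r(x')\ge t$ has $s_{t-1}(x')\ge\max\{s_t(x'),r+1\}$. So $U\subset\omega^\circ$ and $U^{+(r+1)}\subset\omega^+$. Lemma~\ref{lem:level} gives the two inequalities in \eqref{eq:witness}. In the second case take $\omega$ from Lemma~\ref{lem:long} and $U=\omega^\circ$.
\end{proof}

We measure these events against the obstruction coming from Hall's condition,
\[
\delta(r)=\sup_{0<|U|<\infty}\frac1{|U|}\max\Big\{\P\big(\Pi'(U^{+r})<\Pi(U)\big),\ \P\big(\Pi(U^{+r})<\Pi'(U)\big)\Big\}.
\]
On either of these events, every perfect matching sends some point in $U$ farther than $r$. Hence
\begin{equation}\label{eq:lower}
\delta(r)\le\tau^*(r).
\end{equation}
Let $E_r$ be the event that $\dist(v_0,\omega^+)\le1$ for some connected deficient system $\omega$ with radii at least $r$. The next two lemmas are also proved in Section~\ref{sec:support}.

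\begin{lemma}\label{lem:E}
For large $r$ we have $\delta(r)\le\exp(-(1-e^{-cr})\lambda_0b_r)$. Moreover, $\P(E_r)$ and $\E[(\Pi(\{v_0\})+\Pi'(\{v_0\}))\one_{E_r}]$ are at most $\delta(r)^{1-e^{-cr}}$.
\end{lemma}

\begin{lemma}\label{lem:Z}
For large $r$ we have $p(Z_r)+p(Z'_r)\le e^{-cb_r}\delta(r)$.
\end{lemma}

\subsection{The expansion}

Let $\Pi_0$ and $\Pi_0'$ be the left and right points not covered by $L$. Let $\cG$ be the bipartite graph joining $x\in\Pi_0$ to $y\in\Pi'_0$ when $\dist(x,y)\le r_0$, and write $N(\cdot)$ for neighborhoods in $\cG$. By Lemma~\ref{lem:long}, no point within distance $r_0$ of $V\setminus\cB$ is covered by $L$. A subset of $\Pi_0$ is \emph{linked} if it is connected under the relation of having a common neighbor in $\cG$.

\begin{lemma}\label{lem:hall}
If $F\subset\Pi_0$ is finite and linked and $|N(F)|<4|F|$, then $F\subset\cB_0$ and $|N(F)|\ge|F|$.
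\end{lemma}

\begin{proof}
Let $\alpha=\{(x,r_0):x\in F\}$. For each pair of $L$ whose right endpoint lies in $\alpha^+$, take the system given by Lemma~\ref{lem:long}. Let $\sigma_1$ be the union of those of the first kind and $\sigma_2$ the union of those of the second kind. Then $\omega=\alpha\cup\sigma_1\cup\sigma_2$ is connected. Put $w=|\omega^+|$, and suppose that $\omega$ is not bad.

Fewer than $\eta w$ points then lie in $\omega^\circ$. They include $F$ and an endpoint of each pair just considered. Since $\sigma_1$ is left-closed and $\sigma_2$ is right-closed,
\[
\Pi'(\alpha^+)<4\eta w+\eta w,\qquad\Pi'(\sigma_1^+)<\eta w,\qquad\Pi(\sigma_2^+)<\eta w .
\]
The last two conditions in \eqref{eq:bad} fail, so
\[
\tfrac34\lambda_0w\le\tfrac34\lambda_0\big(|\alpha^+|+|\sigma_1^+|+|\sigma_2^+|\big)<10\eta w=\tfrac12\lambda_0w .
\]
This is a contradiction. Hence $\omega$ is bad and $F\subset\cB_0$.

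Each $x\in F$ now has $\ell(x,*)>r_0$, while its pair in the assignment has length at most $r_0$. So its partner is a point of $N(F)$. Distinct points have distinct partners.
\end{proof}

For $A\subset\Pi_0$ put $A^\out=A\setminus\cB$. Each linked component $F$ of $A\cap\cB$ lies in one island, so it is finite. Call it \emph{poor} if $|N(F)|<4|F|$ and \emph{rich} otherwise. Let $A^\poor$ and $A^\rich$ be the unions of these components. Poor components lie in $\cB_0$, at distance more than $3r_0$ from $A^\out$. Hence
\begin{equation}\label{eq:poor}
\text{every poor component is a linked component of $A$ itself.}
\end{equation}

The following estimate is essentially from \cite{LN}; see also \cite{BHT}.

\begin{claim}\label{cl:gap}
Let $G$ be unimodular and let $(f(v))_{v\in V}$ be a square-integrable factor with mean zero. Then $\E[(P^jf)(v_0)^2]\le\varrho^{2j}\,\E[f(v_0)^2]$ for all $j$.
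\end{claim}

\begin{proof}
Let $\xi_v$ collect the independent variables attached to $v$, that is, its Poisson counts or perturbed positions. Consider the equivariant functions of $(\xi_v)$ with inner product $\E[f(v_0)g(v_0)]$. By \eqref{MTP}, $P$ is a self-adjoint contraction on this space. Suppose that $f$ has mean zero and that $f(v)$ depends only on the variables in $B_m(v)$. Then $\langle f,P^{2n}f\rangle\le b_{2m}\varrho^{2n}\|f\|^2$ for all $n$, so the spectral measure of $f$ is supported in $[-\varrho,\varrho]$. By martingale convergence, such $f$ are dense among those of mean zero.
\end{proof}

\begin{lemma}\label{lem:expansion}
Let $G$ be unimodular and let $A\subset\Pi_0$ be a factor with $p(N(A))\le\lambda/2$. Then
\[
p(N(A))\ge p(N(A^\poor))+2\,p(A\setminus A^\poor).
\]
\end{lemma}

\begin{proof}
Rich components are finite and have disjoint neighborhoods, so \eqref{MTP} gives $p(N(A^\rich))\ge4p(A^\rich)$. By \eqref{eq:poor}, it suffices to prove the same inequality for $A^\out$.

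Let $S$ be the set of vertices occupied by $A^\out$, and let $W=S^{+r_1}$. By \eqref{eq:good}, $p(A^\out)\le\eta b_kp(S)$, and for each $u\in W$ the ball $B_k(u)$ contains at least $0.7\lambda b_k$ points of $N(A^\out)$. By \eqref{MTP},
\[
p(N(A^\out))\ge0.7\lambda\,p(W),
\]
and in particular $p(W)\le5/7$. The factor $P^{r_1}\one_S$ vanishes outside $W$ and has mean $p(S)$. By Claim~\ref{cl:gap} and the Cauchy--Schwarz inequality, $p(S)^2\le p(W)\big(p(S)^2+\varrho^{2r_1}p(S)\big)$. With \eqref{eq:K} this gives $p(W)\ge\frac27b_kp(S)$. Thus $p(N(A^\out))\ge0.2\lambda b_kp(S)\ge4p(A^\out)$.
\end{proof}

\section{The matching algorithm}\label{sec:algorithm}

\subsection{Flipping chains}

Let $\cH$ be a bipartite factor graph whose two sides are point processes of finite intensity and whose edges have length at most some constant $R$. Given a partial matching, allow every edge to be crossed from left to right, and matched edges also from right to left. A \emph{chain} is a simple directed path from an unmatched left point to an unmatched right point. \emph{Flipping} it exchanges its matched and unmatched edges. A partial matching is \emph{$n$-stable} if it has no chain with at most $n$ left points. Let $p_n$ be the supremum, over $n$-stable factor matchings, of the intensity of unmatched left points.

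\begin{lemma}\label{lem:flip}
\begin{enumerate}[\normalfont(i)]
\item Every factor partial matching can be turned into an $n$-stable one by flipping chains with at most $n$ left points.
\item Suppose that $\mu(x)\le\Lambda\mu(x')$ whenever the left points $x,x'$ have a common neighbor, where $\Lambda\ge1$. If $\sum_n(n+1)\Lambda^np_n<\infty$, then some factor matching covers all left points.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m(v)$ be the least positive integer $m$ for which the numbers $\lfloor m\cO_u\rfloor$, $u\in B_{4nR}(v)$, are distinct. Consider a path with at most $n$ left points that starts at a left point at $v$. Its color consists of $m(v)$, the values $\lfloor m(v)\cO_u\rfloor$ along it, and the numbers that its points carry at their vertices. Distinct paths of the same color are disjoint. Go through the countably many colors, visiting each infinitely often, and flip all current chains of the current color. A path is flipped at most once, because its endpoints stay matched. Each point lies on finitely many such paths. So the procedure converges, and the limit is $n$-stable.

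(ii) Start from the empty matching and apply (i) for $n=1,2,\dots$. A chain flipped in stage $n+1$ starts at a left point that was unmatched after stage $n$, and each point starts at most one flipped chain. Let this point send unit mass to every left point of the chain. By \eqref{MTP}, the expected mass received at $v_0$ in this stage is at most $(n+1)\Lambda^np_n$. This is summable, so every left point changes partner finitely often. The limit covers all left points because $p_n\to0$.
\end{proof}

Given an $n$-stable factor matching, let $A_0$ be the set of unmatched left points. Let $A_{j+1}$ consist of $A_0$ and the partners of the neighbors of $A_j$, and put $a_j=p(A_j)$. These sets increase with $j$. For $j<n$, all neighbors of $A_j$ are matched.

\begin{prop}\label{prop:perfect}
The graph $\cG$ has a factor perfect matching.
\end{prop}

\begin{proof}[Proof in the unimodular case]
Take a $(2n+2)$-stable factor matching of $\cG$, and let $A_j'$ be the mirror image of $A_j$. By \eqref{MTP}, $p(\Pi_0)=p(\Pi'_0)$ and $p(A_0)=p(A_0')$. Suppose that both $p(N(A_n))$ and $p(N(A_n'))$ exceed $\lambda/2$. Then $p(A'_{n+1})>\lambda/2$, so the subsets $N(A_n)$ and $A'_{n+1}$ of $\Pi'$ meet with positive probability. A common point gives a directed walk from $A_0$ to $A_0'$ with at most $2n+2$ left points, contradicting stability. So, after exchanging the sides if necessary,
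\begin{equation}\label{eq:side}
p(N(A_j))\le\lambda/2\qquad\text{and}\qquad a_{j+1}=a_0+p(N(A_j))\qquad\text{for }0\le j\le n .
\end{equation}

Every linked component of $A_j$ contains a point of $A_0$. By \eqref{eq:poor}, this holds for the poor components. By \eqref{MTP}, H\"older's inequality and Lemma~\ref{lem:islands},
\[
p(A_j^\poor)\le\E\big[\one_{\{A_0\text{ has a point at }v_0\}}\,\Pi(Q(v_0))^2\big]\le Ca_0^{3/4}=:\beta .
\]
Lemma~\ref{lem:hall} and \eqref{MTP} give $p(N(A_j^\poor))\ge p(A_j^\poor)$. Lemma~\ref{lem:expansion} and \eqref{eq:side} now yield
\[
a_{j+1}\ge a_0+a_j+\max\{a_j-\beta,0\}\qquad(0\le j\le n).
\]
If $a_0>0$, then $a_j\ge2\beta$ after $\lceil2\beta/a_0\rceil$ steps, and from then on $a_{j+1}\ge\frac32a_j$. As $a_j\le\lambda$, we get $n\le Ca_0^{-1/4}$. Hence $p_n=O(n^{-4})$. Lemma~\ref{lem:flip}(ii), with $\Lambda=1$, gives a factor matching that covers $\Pi_0$. By \eqref{MTP} it covers $\Pi_0'$ as well.
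\end{proof}

\begin{proof}[Proof in the non-unimodular case]
We first reserve two neighbors for every left point outside $\cB$. Let
\[
O(v)=\{u\in B_{r_1}(v):\mu(u)=\Delta^{-r_1}\mu(v)\}.
\]
This set is non-empty, since every vertex has a neighbor whose weight is smaller by the factor $\Delta$. Let $m$ be its size. By \eqref{MTP}, every vertex lies in $m\Delta^{-r_1}$ of these sets.

Form a graph $\cH$ by taking two copies of each left point at each vertex $v\notin\cB$, and joining them to all right points in $O(v)^{+k}$. These edges are copies of edges of $\cG$. By \eqref{eq:good}, left degrees in $\cH$ are at least $0.7\lambda'm$, and right degrees are at most $2\eta b_k^2m\Delta^{-r_1}$. Left points with a common neighbor have weight ratio at most $\Lambda=\Delta^{2k}$. By \eqref{eq:K}, the ratio of a right degree to a left degree is at most $1/(2\Lambda^2)$.

Take an $n$-stable factor matching of $\cH$ and $j<n$. Let each point of $A_j$ split a unit mass evenly among the partners of its neighbors. Only points of $A_{j+1}$ receive mass, each at most $1/(2\Lambda^2)$. So \eqref{MTP} gives $a_j\le a_{j+1}/(2\Lambda)$, and $p_n\le2\lambda(2\Lambda)^{-n}$. By Lemma~\ref{lem:flip}(ii), we can give each left point outside $\cB$ two neighbors in $\cG$, with no neighbor given twice.

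Let $\cG'$ be the subgraph of $\cG$ in which left points outside $\cB$ keep only these two edges. A component of $\cG'$ contains left points of at most one island, since islands are more than $4r_0$ apart. So all its components are finite. For finite $A\subset\Pi_0$, Lemma~\ref{lem:hall} and \eqref{eq:poor} show that $A$ has at least
\[
|A^\poor|+\max\{4|A^\rich|,\,2|A^\out|\}\ge|A|
\]
neighbors in $\cG'$. By Hall's theorem, each component has a matching that covers its left points, and we choose one using \eqref{TO}. This gives a factor injection $f\colon\Pi_0\to\Pi_0'$ along edges of $\cG$. By symmetry there is also such an injection $f'\colon\Pi_0'\to\Pi_0$. The Schr\"oder--Bernstein construction turns $f$ and $f'$ into a bijection which is again a factor and uses only their edges.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be the union of $L$ and the matching of Proposition~\ref{prop:perfect}. It is a factor perfect matching, and its edges of length greater than $r_0$ are exactly the pairs of $L$. Let $r\ge r_0$ be large.

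By Lemma~\ref{lem:long}, if a point at $v_0$ is matched farther than $r$, then $E_r$ occurs. Lemma~\ref{lem:E} gives
\begin{equation}\label{eq:upper}
\tau_M(r)\le\delta(r)^{1-e^{-cr}} .
\end{equation}
Together with \eqref{eq:lower} and the bound on $\delta(r)$ in Lemma~\ref{lem:E}, this proves (a).

Now let $G$ be unimodular. By Lemma~\ref{lem:waste} and \eqref{MTP}, $\tau_M(r+1)\le p(Z_r)+p(Z_r')$. Lemma~\ref{lem:Z} and \eqref{eq:lower} give the second inequality in (b).

For the first, let $\psi\in\{-1,0,1\}$ be the sign of $\phi_r$ at points in islands, and let $\psi=0$ at all other points. We claim that for all $x\in\Pi$ and $y\in\Pi'$,
\begin{equation}\label{eq:psi}
\psi(x)-\psi(y)\le\one_{\{\dist(x,y)>r\}}+\one_{\{\dist(x,y)>r+1\}} .
\end{equation}
If $x$ and $y$ lie in the same island, this follows from \eqref{eq:dual}. Otherwise it follows from Lemma~\ref{lem:level}: if $\psi(x)=1$ then $B_r(x)\subset Q(x)$, and if $\psi(y)=-1$ then $B_r(y)\subset Q(y)$. Put
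\[
D=\E\sum_{x\in\Pi\text{ at }v_0}\psi(x)-\E\sum_{y\in\Pi'\text{ at }v_0}\psi(y).
\]
For any invariant perfect matching $M'$, \eqref{MTP} and \eqref{eq:psi} give
\[
D=\E\sum_{x\in\Pi\text{ at }v_0}\big(\psi(x)-\psi(M'(x))\big)\le\tau_{M'}(r)+\tau_{M'}(r+1).
\]

We can also compute $D$ along the assignments $\cA_Q$. A pair containing $*$ has length at most $r_0$, so $\psi=0$ at its point by \eqref{eq:dual}. Thus $D$ is the expected sum of $\psi(x)-\psi(y)$ over the assigned pairs of points with $x$ at $v_0$. Every term is non-negative. A pair of length greater than $r$ has $\phi_r(x)>\phi_r(y)$, so it contributes at least $1$ unless $\phi_r(y)\ge1$ or $\phi_r(x)\le-1$. In these two cases, Lemma~\ref{lem:waste} and its mirror image give $x\in Z_r$ or $y\in Z'_r$. Therefore
\[
\tau_M(r)\le D+p(Z_r)+p(Z'_r)\le\tau_{M'}(r)+\tau_{M'}(r+1)+e^{-cb_r}\tau_{M'}(r).\qedhere
\]
\end{proof}

\section{Proofs of supporting lemmas}\label{sec:support}

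We need three properties of $\Pi$, which also hold for $\Pi'$. Let $S,S'\subset V$ be finite and disjoint.
\begin{enumerate}[(P1)]
\item $\E e^{t\Pi(S)}\le\exp(\lambda(e^t-1)|S|)$ for all real $t$.
\item Given $\Pi(S)\ge n$, the variable $\Pi(S)-n$ is stochastically dominated by $\Pi(S)$.
\item $\E[f(\Pi(S))e^{t\Pi(S')}]\le\E f(\Pi(S))\,\E e^{t\Pi(S')}$ if $f\ge0$ is increasing and $t>0$, or decreasing and $t<0$.
\end{enumerate}
For a perturbed vertex set, $\Pi(S)$ is a sum of independent indicators. This gives (P1), and (P2) follows by stopping at the $n$th success. Property (P3) is a case of negative association \cite{DR}. Directly, tilting the law by $e^{t\Pi(S')}$ keeps the $X_v$ independent, and lowers each $\P(X_v\in S)$ if $t>0$ and raises it if $t<0$. For a Poisson process, (P1) and (P3) are equalities, and (P2) follows by stopping a Poisson process on an interval at its $n$th point.

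\subsection{Counting systems}

Let $\|\omega\|$ be the sum of the radii of $\omega$, so that $|\omega^\circ|\le|\omega|\le\|\omega\|$. Let $\Omega_r$ be the set of connected systems with radii at least $r$ and $v_0\in\omega^+$. Fix $0<a<\log\min\{2,1+h\}$ and put $\eps_r=e^{-ar}$.

\begin{claim}\label{cl:count}
For large $r$, every system with radii at least $r$ has $\|\omega\|\le\eps_r|\omega^+|$, and
\[
\sum_{\omega\in\Omega_r}e^{-\eps_r|\omega^+|}\le1 .
\]
\end{claim}

\begin{proof}
By non-amenability, $\omega$ has at most $(1+h)^{-s}|\omega^+|$ balls of radius $s$. So $\|\omega\|\le|\omega^+|\sum_{s\ge r}s(1+h)^{-s}=o(\eps_r)|\omega^+|$.

Declare each $(u,s)$ with $s\ge r$ open with probability $(2d+2)^{-s}$, independently. For $\omega\in\Omega_r$, consider the event that $\omega$ is exactly the set of open balls meeting $(\omega^+)^{+1}$. On this event $\omega^+$ is the component of $v_0$ in the union of the open balls, so these events are disjoint. Each vertex lies in $b_s\le(d+1)^s$ balls of radius $s$. Hence the event has probability at least
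\[
(2d+2)^{-\|\omega\|}\exp\Big(-2(d+1)|\omega^+|\sum_{s\ge r}2^{-s}\Big)\ge e^{-\eps_r|\omega^+|}.\qedhere
\]
\end{proof}

We have $|\omega^+|\ge b_r\ge1/\eps_r$ for $\omega\in\Omega_r$, and $w^2\le2\eps_r^{-2}e^{\eps_rw}$ for $w\ge0$. So for large $r$,
\begin{equation}\label{eq:sum}
\sum_{\omega\in\Omega_r}|\omega^+|^2e^{-t|\omega^+|}\le2\eps_r^{-2}e^{-(t-2\eps_r)b_r}\le e^{-tb_r/2}\qquad\text{for all }t\ge\eps_r^{3/4}.
\end{equation}

\subsection{Finiteness of the islands}

\begin{proof}[Proof of Lemma~\ref{lem:islands}]
Suppose that $Q(v_0)\not\subset B_m(v_0)$. Then there are bad systems $\omega_1,\dots,\omega_n$ such that $\omega_1^+$ is within $3r_0$ of $v_0$, consecutive sets $\omega_i^+$ are within $10r_0$ of each other, and $\omega_n^+$ is within $3r_0$ of $V\setminus B_m(v_0)$. Taking $n$ minimal makes non-consecutive sets $\omega_i^+$ disjoint. Put $w=\sum_i|\omega_i^+|$. The diameter of $\omega_i^+$ is at most $3\|\omega_i\|$, and $r_0\le2K\|\omega_i\|$. So Claim~\ref{cl:count} gives
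\begin{equation}\label{eq:m}
m\le30K\eps_kw .
\end{equation}

Fix a sequence of systems with these geometric properties, and suppose that all of them are bad. Sort the indices into six classes, by parity and by a condition in \eqref{eq:bad} that holds. Some class $I$ has $\sum_{i\in I}|\omega_i^+|\ge w/6$. The sets $\omega_i^+$, $i\in I$, are disjoint, so we may add the corresponding inequalities. We obtain either
\[
\Pi(S)+\Pi'(S)\ge\eta w/6\quad\text{for }S=\bigcup_{i\in I}\omega_i^\circ,
\]
or $\Pi(S)\le\frac34\lambda|S|-\eta w/6$ for a set $S=\bigcup_{i\in I}\sigma_i^+$ with $\sigma_i\subset\omega_i$, or the mirror image of the latter. There are at most $3\cdot4^{\eps_kw}$ such events. Apply (P1) with $t=1$ to the first type, where $|S|\le\eps_kw$. Apply it with $t=-\frac12$ to the others, noting that $\frac38+e^{-1/2}<1$. Each event has probability at most $\exp(-\eta w/12+C\eps_kw)$. So for large $r_0$, the probability that all $\omega_i$ are bad is at most $e^{-\eta w/15}$.

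We use half of this exponent to sum over sequences and the other half with \eqref{eq:m}. Given $\omega_i$, the set $\omega_{i+1}^+$ contains one of at most $b_{10r_0}|\omega_i^+|$ vertices. Hence
\[
\P\big(Q(v_0)\not\subset B_m(v_0)\big)\le\exp\Big(-\frac{\eta m}{900K\eps_k}\Big)\sum_{n\ge1}\Big(b_{10r_0}\sum_{\omega\in\Omega_k}|\omega^+|e^{-\eta|\omega^+|/30}\Big)^n .
\]
By \eqref{eq:sum}, the last bracket is at most $(d+1)^{20Kk}e^{-\eta b_k/60}\le\frac12$. Thus the probability is at most $(d+1)^{-20m}$ when $r_0$ is large, and islands are finite. Finally, $\E\,\Pi(B_m(v_0))^{16}\le Cb_m^{16}$ by (P1) and Minkowski's inequality. The Cauchy--Schwarz inequality then gives $\E\,\Pi(Q(v_0))^8\le C+C\sum_{m\ge0}b_{m+1}^8(d+1)^{-10m}<\infty$. The same holds for $\Pi'$.
\end{proof}

\subsection{Tail bounds for deficient systems}

\begin{proof}[Proof of Lemma~\ref{lem:E}]
Put $\theta=\eps_r^{1/2}$ and let $\omega$ have radii at least $r$. Apply Markov's inequality to $e^{t(\Pi(\omega^\circ)-\Pi'(\omega^+))}$ with $e^t=1/\theta$. By (P1) and $|\omega^\circ|\le\theta^2|\omega^+|$,
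\begin{equation}\label{eq:chernoff}
\P(\omega\text{ is left-deficient})\le\exp\big(-(\lambda_0-(\lambda+\lambda')\theta)|\omega^+|\big).
\end{equation}
Taking all radii equal to $r$ gives the bound on $\delta=\delta(r)$.

The probability in \eqref{eq:chernoff} is also at most $|\omega^\circ|\delta$. Taking a weighted geometric mean, it is at most $\delta^{1-\theta}|\omega^+|e^{-\theta\lambda_0|\omega^+|/2}$. We sum over both sides, and over the connected systems that cover one of the $d+1$ vertices of $B_1(v_0)$. By \eqref{eq:sum},
\[
\P(E_r)\le2(d+1)e^{-\theta\lambda_0b_r/4}\delta^{1-\theta}\le\delta^{1-\theta}.
\]
We may now assume that $\P(E_r)>0$. The variable $Y=\Pi(\{v_0\})+\Pi'(\{v_0\})$ has $\E e^Y\le C$. By Jensen's inequality,
\[
\E[Y\one_{E_r}]\le\P(E_r)\log\frac{C}{\P(E_r)}\le\delta^{1-\theta}\log\frac C\delta\le\delta^{1-2\theta}.
\]
The last step uses $\log(1/\delta)\ge\lambda_0b_r/2\ge\lambda_0/(2\theta^2)$.
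\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
Fix $\omega\in\Omega_r$ and $U\subset\omega^\circ$ with $v_0\in U$ and $U^{+(r+1)}\subset\omega^+$. Put
\[
n=\Pi(U),\qquad m=\Pi'(U^{+r}),\qquad n_1=\Pi(\omega^\circ\setminus U),\qquad m_1=\Pi'(\omega^+\setminus U^{+r}).
\]
The inequalities in \eqref{eq:witness} say that $n>m$ and $n+n_1\ge m+m_1$. So the contribution of $(\omega,U)$ to $p(Z_r)$ is at most
\[
\E\big[f(n,m)\,e^{n_1}e^{-m_1}\big],\qquad\text{where }f(n,m)=n\,e^{n-m}\one_{\{n>m\}} .
\]
The function $f$ is increasing in $n$ and decreasing in $m$. Apply (P3) first to $\Pi$ given $\Pi'$, and then to $\Pi'$. This bounds the contribution by $\E f(n,m)\,\E e^{n_1}\,\E e^{-m_1}$.

By (P2), for every fixed $j\ge0$,
\[
\E f(n,j)\le\P(n>j)\,\E\big[(j+1+n)e^{1+n}\big]\le e\,(j+1)\,\P(n>j)\,\E e^{2n}.
\]
Since $j+1$ increases in $j$ and $\P(n>j)$ decreases, averaging over $j=m$ gives
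\[
\E f(n,m)\le e\,(1+\E m)\,\P(n>m)\,\E e^{2n}\le C|\omega^+|^2\,\delta(r)\,\E e^{2n}.
\]
Next, $|\omega^+|\ge|U^{+(r+1)}|\ge(1+h)|U^{+r}|$, so $|\omega^+\setminus U^{+r}|\ge\frac h{1+h}|\omega^+|$. By (P1), the contribution is at most
\[
C\,\delta(r)\,|\omega^+|^2\exp\Big(7\lambda|\omega^\circ|-\frac{\lambda'h}{2(1+h)}|\omega^+|\Big).
\]
There are at most $2^{|\omega^\circ|}$ choices of $U$, and $|\omega^\circ|\le\eps_r|\omega^+|$. Summing over $\omega$ with \eqref{eq:sum} gives $p(Z_r)\le e^{-cb_r}\delta(r)$. The bound for $Z'_r$ is symmetric.
\end{proof}

\section{Sharp asymptotics}

\subsection{Matching the vertex set}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Let $\omega$ have radii at least $r$. Since $\Pi=V$, (P1) with $e^t=1/\eps_r$ gives
\begin{equation}\label{eq:crowd}
\P(\omega\text{ is right-deficient})=\P\big(\Pi'(\omega^\circ)>|\omega^+|\big)\le e^{-(ar-1)|\omega^+|}.
\end{equation}

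(a) Every invariant $M'$ has $T_{M'}(r)\ge e^{-b_r}$. With Theorem~\ref{thm:main}(a) this gives $T_M(r)=e^{-(1+o(1))b_r}$. It also allows us to discard events of probability $o(e^{-b_r})$.

Put $\kappa=\eps_r^{1/4}$. Call a vertex $x\in\cB$ an \emph{exit} if $\phi_r(x)\ge1$, its assigned partner has $\phi_r\le0$, and $|\omega_1(x)^+|\le(1+\kappa)b_r$. Suppose that $v_0$ is matched to $y$ at distance greater than $r$, but is not an exit. Then one of the following holds.
\begin{itemize}
\item The distance exceeds $r+1$. By Theorem~\ref{thm:main}(a), this has probability at most $e^{-(1+h-o(1))b_r}$.
\item $\phi_r(y)\ge1$. Then $v_0\in Z_r$ by Lemma~\ref{lem:waste}. By Lemmas~\ref{lem:E} and~\ref{lem:Z}, this has probability at most $e^{-(1+c)b_r}$.
\item The distance is $r+1$ and $\phi_r(y)\le-1$. By the mirror image of Lemma~\ref{lem:level}, $v_0$ is within distance $1$ of a connected right-deficient system with radii at least $r$. By \eqref{eq:crowd} and \eqref{eq:sum}, this has probability at most $e^{-2b_r}$.
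\item $\phi_r(v_0)=1$, $\phi_r(y)=0$ and $|\omega_1(v_0)^+|>(1+\kappa)b_r$. Then $\omega_1(v_0)$ is left-deficient. By \eqref{eq:chernoff} and Claim~\ref{cl:count}, this has probability at most $\exp(-(1-3\kappa^2)(1+\kappa)b_r)$.
\end{itemize}
As $\kappa b_r\to\infty$, we obtain
\begin{equation}\label{eq:exit}
T_M(r)\le\P(v_0\text{ is an exit})+o(e^{-b_r}).
\end{equation}

Let $x$ be an exit and $\omega=\omega_1(x)$. Any $u,v\in\omega^\circ$ satisfy $|B_r(u)\setminus B_r(v)|\le\kappa b_r$. The average of $\log\mu$ over $B_r(u)$ equals $\log\mu(u)$ plus a constant independent of $u$. The two balls intersect, so $\log\mu$ varies by at most $4r\log\Delta$ on their union. Comparing the two averages gives $\mu(u)/\mu(v)\le\Delta^{4r\kappa}=1+o(1)$.

By Lemma~\ref{lem:level}, $\omega^\circ$ contains at most $|\omega^\circ|-\Pi'(\omega^+)$ exits. Any matching $M'$ sends at least this many vertices of $\omega^\circ$ farther than $r$. Let each of them split a unit mass evenly among the exits in $\omega^\circ$. Distinct systems $\omega_1(\cdot)$ are disjoint, so each vertex sends mass at most $1$, while each exit receives at least $1$. By \eqref{MTP}, $\P(v_0\text{ is an exit})\le\Delta^{4r\kappa}T_{M'}(r)$. With \eqref{eq:exit} this proves (a).

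(b) Under the extra hypothesis, for large $r$ no two distinct vertices satisfy $|B_r(u)\setminus B_r(v)|\le\kappa b_r$. So if $v_0$ is an exit, then it is the only center of the left-deficient system $\omega_1(v_0)$, and $\Pi'(B_r(v_0))=0$. Now use \eqref{eq:exit}.

(c) Put $B=B_r(v_0)$, $z_v=\P(X_v\in B)$ and $j_v=\dist(v,V\setminus B)\le2r+1$. Then $\sum_vz_v=b_r$, $1-z_v\ge q(j_v)$ and $H(r)=\prod_v(1-z_v)$. By non-amenability, at most $(1+h)^{-j}b_r$ vertices have $j_v>j$. Hence
\[
b_r\le\log\frac1{H(r)}\le\frac{b_r}{q(0)}+b_r\sum_{j\ge0}(1+h)^{-j}\log\frac1{q(j+1)}=O(b_r).
\]
By \eqref{eq:upper}, it now suffices to prove that $\delta(r)\le H(r)e^{o(b_r)}$.

By \eqref{eq:crowd}, only the events $\Pi'(U^{+r})<|U|$ matter, and we may assume that $v_0\in U$. If $|U|>(1+h)^{-r/2}b_r$, then $|U^{+r}|\ge(1+h)^{r/2}b_r$, and \eqref{eq:chernoff} bounds the probability by $H(r)$ for large $r$. Otherwise, summing over the set of $v$ with $X_v\in B$ gives
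\[
\P\big(\Pi'(B)<|U|\big)\le H(r)\Big(1+\sum_v\frac{z_v}{1-z_v}\Big)^{|U|}\le H(r)\Big(1+\frac{b_r}{q(2r+1)}\Big)^{|U|}=H(r)\,e^{o(b_r)}.\qedhere
\]
\end{proof}

\subsection{Two Poisson processes}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\cG_r$ join all left and right points at distance at most $r$, and let $N_r$ denote its neighborhoods. Let $D_r$ be the supremum of $p(A)-p(N_r(A))$ over factors $A\subset\Pi$ whose linked components in $\cG_r$ are finite. By symmetry, the mirror quantity also equals $D_r$.

We first show that $\tau^*(r)\le D_r$ for large $r$. Define the islands with $r$ in place of $r_0$, and take $L=\emptyset$, so that $\cG$ becomes $\cG_r$. The conclusion $F\subset\cB_0$ of Lemma~\ref{lem:hall} still holds, with $\sigma_1=\sigma_2=\emptyset$ in its proof. Hence so do \eqref{eq:poor} and Lemma~\ref{lem:expansion}. Thus $p(N_r(A))\ge p(A)-D_r$ for every factor $A$ with $p(N_r(A))\le\lambda/2$. For a $(2n+2)$-stable factor matching of $\cG_r$, \eqref{eq:side} gives $a_{j+1}\ge a_j+a_0-D_r$ for $j\le n$. So $a_0\le D_r+\lambda/n$.

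To complete this matching, for $s=1,2,\dots$ add a maximal factor matching among the unmatched points at distance at most $s$, using Lemma~\ref{lem:flip}(i). In the limit, unmatched points cannot remain on both sides. They have equal intensities on the two sides, and $(\Pi,\Pi')$ is ergodic by Claim~\ref{cl:gap}, so none remain. Hence $\tau^*(r)\le D_r+\lambda/n$ for every $n$.

Next we show that $2D_r\le(1+o(1))\tau_M(r)$. Let $A\subset\Pi$ and $A'\subset\Pi'$ be as in the definition of $D_r$ and its mirror image. By \eqref{MTP}, we may discard their components $F$ with $|N_r(F)|\ge|F|$. The edges of $M$ longer than $r$ with an endpoint in $A$ have intensity at least $p(A)-p(N_r(A))$, and likewise for $A'$. It remains to bound the intensity of edges counted twice.

Those longer than $r+1$ have intensity $o(\tau_M(r))$ by Theorem~\ref{thm:main}(b). If one of length $r+1$ has its left endpoint at $v_0$, then $v_0$ is a center of a connected left-deficient system, and some $v\in B_{r+1}(v_0)$ is a center of a connected right-deficient system, both with radii $r$. The first event is increasing in $\Pi$ and decreasing in $\Pi'$, and the second has the opposite monotonicity. By Harris's inequality \cite{Harris}, they are negatively correlated. Lemma~\ref{lem:E} and H\"older's inequality therefore bound the intensity of these edges by
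\[
C\big(b_{r+1}\,\delta(r)^{2-o(1)}\big)^{3/4}=o(\delta(r))=o(\tau_M(r)).
\]
So $\tau_M(r)\ge(2-o(1))\tau^*(r)$, and Theorem~\ref{thm:main}(b) gives the reverse bound.

Finally, suppose that $\tau_{M'}(r)\le(2-\eps)\tau^*(r)$ for some $\eps>0$ and all large $r$. Then $\tau_{M'}(r)\le\tau_M(r)$ for all large $r$. As noted after Theorem~\ref{thm:main}, this forces $\tau_{M'}(r)=(1+o(1))\tau_M(r)=(2+o(1))\tau^*(r)$, a contradiction.
\end{proof}

\end{document}
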